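\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A short proof of an uncertainty principle for Hermite functions]
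{A short proof of the uncertainty principle for Hermite functions with sensor sets of decaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short real-variable proof of the uncertainty principle of Dicke, Seelmann, and Veseli\'c for finite linear
	combinations of Hermite functions. Lagrange interpolation on a segment bounds the function at each point by its size
	on the sensor set and a remainder. The remainder depends neither on the sensor set nor on the covering, and it is
	absorbed in a single step.

	The theorem is obtained in full generality, with better constants and without the condition on the eccentricity of
	the covering sets.
\end{abstract}
\maketitle

\section{Introduction}

We consider the space $\cE_N$ spanned by the Hermite functions on $\RR^d$ of degree at most $N$, and inequalities
\begin{equation}\label{eq:intro}
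	\norm{f}_{L^2(S)}^2\geq c(N,S)\norm{f}_{L^2(\RR^d)}^2,\quad f\in\cE_N,
\end{equation}
for measurable sets $S\subset\RR^d$.
Beauchard, Jaming, and Pravda-Starov \cite{BJPS} proved quantitative estimates of this type for thick sets, and Martin and
Pravda-Starov \cite{MPS} for sets that are thick on a growing scale.
Dicke, Seelmann, and Veseli\'c \cite{DSV} showed that the density of $S$ may even decay, so fast that $S$ has finite
measure, while $\log(1/c(N,S))$ is still bounded by a multiple of $N^\zeta$ with $\zeta<1$.
Their main result \cite[Theorem~4.3]{DSV} deals with general convex coverings and is explicit in every parameter.

We give a new proof of that result and of its two consequences \cite[Theorems~2.1 and~2.7]{DSV}.
It simplifies the earlier argument in three ways:
\begin{enumerate}[(i)]
	\item The local estimate for holomorphic functions is replaced by Lagrange's interpolation formula with its classical
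	error term.
	\item All covering sets are treated alike. There are no good and bad sets, and no search for a point at which all
	derivatives are controlled.
	\item The weighted decay estimate and the Bernstein inequality that \cite{DSV} takes from \cite{BJPS,ES} are replaced by
	two immediate consequences of the energy identity for $-\Delta+\abs{x}^2$.
\end{enumerate}
Beyond calculus, we use only that the Hermite functions are orthonormal eigenfunctions of the harmonic oscillator.
No result of the papers cited here enters the proofs.

\subsection*{Earlier proofs}
The proof in \cite{DSV} follows the method of Kovrijkine \cite{Kov}, in the form given to it by Egidi and Seelmann \cite{ES}.
One discards the covering sets on which some derivative of $f$ is too large, bounds the holomorphic extension of $f$ near
the remaining ones, and applies a local lemma whose proof combines Blaschke products, Harnack's inequality, and the
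Remez inequality.
Alphonse and Seelmann \cite[Theorem~2.1]{AS} later obtained, for balls, an exponent of the same form as in
Theorem~\ref{thm:gen} below, with an unspecified constant depending on $d$.
They already localize to the ball that we use, but they too build on the abstract result of \cite{ES}.
Kovrijkine's method also underlies recent work on related operators, see, e.g., \cite{OT}.
We know of no earlier proof of \cite[Theorem~4.3]{DSV} that avoids it.

\subsection*{Origin of the ingredients}
The interpolation step is the argument by which Nazarov, Sodin, and Volberg \cite[(4.1)]{NSV} prove a one-dimensional Remez
inequality with remainder; for polynomials they refer to Nadirashvili.
That inequality has been used for spectral inequalities before, see Marbach \cite[Lemma~A.1]{Mar}.
The reduction to a ray goes back to Brudnyi and Ganzburg \cite{BG} and is also part of Kovrijkine's method.
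Taylor remainders are absorbed by means of Bernstein's inequality in the part of \cite{Kov} on spectra consisting of
several intervals.
What we add is the pointwise form of Lemma~\ref{lem:local}.
There the ray starts at the point being estimated, and the error is expressed through derivatives at that same point.
This is what makes the selection of good sets unnecessary.

\subsection*{Outline}
Section~\ref{sec:main} states the results for cubes and balls, and Section~\ref{sec:general} the general theorem, with
\cite[Theorem~4.3]{DSV} as Corollary~\ref{cor:DSV}.
The local estimate is proved in Section~\ref{sec:local} and integrated in Section~\ref{sec:proof}.
Section~\ref{sec:coverings} returns to cubes and balls.

\section{Main results and discussion}\label{sec:main}

We write $\NN=\{1,2,\dots\}$, $\norm{\cdot}$ for the norm of $L^2(\RR^d)$, $B(x,r)$ for open balls, and
$\Lambda_\rho(k)=k+(-\rho/2,\rho/2)^d$. Recall that
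\begin{equation}\label{eq:EN}
	\cE_N=\bigl\{P\euler^{-\abs{x}^2/2}\colon P\text{ a polynomial of degree at most }N\bigr\}.
\end{equation}
In the following two statements, $K$ is a universal constant.

\begin{theorem}\label{thm:cubes}
	Let $\rho>0$, $\beta\in[0,1)$, and $\gamma\in(0,1)$. If $S\subset\RR^d$ is measurable and
	\[
		\abs{S\cap\Lambda_\rho(k)}\geq\gamma^{1+\abs{k}^\beta}\abs{\Lambda_\rho(k)}
		\quad\text{for all}\quad k\in(\rho\ZZ)^d,
	\]
	then for all $N\in\NN$ and $f\in\cE_N$
	\[
		\norm{f}_{L^2(S)}^2\geq
		3\Bigl(\frac{\gamma}{11d}\Bigr)^{Kd^{1+\beta/2}(1+\rho)^2N^{(1+\beta)/2}}\norm{f}^2.
	\]
\end{theorem}

This implies \cite[Theorem~2.1]{DSV}, which has $K^d$ in place of $11d$ and $d^{5/2+\beta}$ in place of $d^{1+\beta/2}$.
The second result allows the scale to vary.

\begin{theorem}\label{thm:balls}
	Let $R>0$, $0\leq\alpha<\eps\leq1$, and $\gamma\in(0,1)$.
	If a measurable set $S\subset\RR^d$ and an arbitrary function $\rho\colon\RR^d\to(0,\infty)$ satisfy
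	\[
		\rho(x)\leq R(1+\abs{x}^2)^{\frac{1-\eps}{2}}
		\quad\text{and}\quad
		\abs{S\cap B(x,\rho(x))}\geq\gamma^{1+\abs{x}^\alpha}\abs{B(x,\rho(x))}
	\]
	for all $x\in\RR^d$, then for all $N\in\NN$ and $f\in\cE_N$
	\[
		\norm{f}_{L^2(S)}^2\geq
		3\Bigl(\frac{\gamma}{33^d}\Bigr)^{K(1+R)^2(dN)^{1-\frac{\eps-\alpha}{2}}}\norm{f}^2.
	\]
\end{theorem}

This implies \cite[Theorem~2.7]{DSV}, where the exponent contains the larger factor $d^{(11+3\alpha)/2}$.
In both theorems the power of $N$ is less than one, so the application to null-controllability in
\cite[Section~3]{DSV} goes through unchanged.

\section{Localization and the general theorem}\label{sec:general}

From now on we fix $N\in\NN$ and put
\[
	\lambda=2N+d\leq3dN,\qquad B=B(0,\sqrt{2\lambda}).
\]
We write $\abs{\nabla^nf}^2=\sum_{j_1,\dots,j_n=1}^d\abs{\partial_{j_1}\cdots\partial_{j_n}f}^2$ and denote the
$L^2$-norm of $\abs{\nabla^nf}$ by $\norm{\nabla^nf}$.
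The next lemma is standard. It contains all the estimates on $\cE_N$ that we need.

\begin{lemma}\label{lem:energy}
	For $f\in\cE_N$ and $n\in\NN$ we have
	\[
		\norm{f}_{L^2(B)}^2\geq\frac12\norm{f}^2
		\quad\text{and}\quad
		\norm{\nabla^nf}\leq(\lambda+2n)^{n/2}\norm{f}.
	\]
\end{lemma}

\begin{proof}
	The Hermite functions of degree $j$ are eigenfunctions of $-\Delta+\abs{x}^2$ with eigenvalue $2j+d$. Hence
	\begin{equation}\label{eq:energy}
		\norm{\nabla f}^2+\norm{\abs{x}f}^2=\langle(-\Delta+\abs{x}^2)f,f\rangle\leq(2N+d)\norm{f}^2.
	\end{equation}
	In particular $2\lambda\norm{f}_{L^2(\RR^d\setminus B)}^2\leq\lambda\norm{f}^2$, which gives the first claim.
	By \eqref{eq:EN}, the partial derivatives of $f$ of order $j\geq0$ belong to $\cE_{N+j}$.
	Applying \eqref{eq:energy} to each of them yields $\norm{\nabla^{j+1}f}^2\leq(\lambda+2j)\norm{\nabla^jf}^2$, and the
	second claim follows.
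\end{proof}

It is therefore enough to cover the ball $B$.

\begin{hypothesis}
	Let $S\subset\RR^d$ be measurable, $L>0$, $\theta\in(0,1]$, and $\kappa\geq1$.
	There are at most countably many non-empty convex open sets $Q_k$ and measurable sets $\omega_k\subset S\cap Q_k$
	such that
	\begin{enumerate}[(i)]
		\item the $Q_k$ cover $B$ up to a null set, and $\diam Q_k\leq L$ for all $k$;
		\item $\abs{\omega_k}\geq\theta\abs{Q_k}$ for all $k$, and $\sum_k\indic_{\omega_k}\leq\kappa$.
	\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{thm:gen}
	Under Hypothesis~\textup{(H)},
	\begin{equation}\label{eq:gen}
		\norm{f}_{L^2(S)}^2\geq
		\frac{3}{\kappa}\Bigl(\frac{\theta}{11d}\Bigr)^{2+44L\sqrt{\lambda}+(44L)^2}\norm{f}^2
		\quad\text{for all}\quad f\in\cE_N.
	\end{equation}
\end{theorem}

The main result of \cite{DSV} is a special case. We state it with its original constants, where $\tau_d=\abs{B(0,1)}$.

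\begin{corollary}[{\cite[Theorem~4.3]{DSV}}]\label{cor:DSV}
	Let $(Q_k)_{k\in\cJ}$ be an at most countable family of measurable sets that covers $\RR^d$ up to a null set, with
	$\sum_k\indic_{Q_k}\leq\kappa$ for some $\kappa\geq1$. Put $C=32d(1+\sqrt{\log\kappa})$ and
	\[
		\cJ_c=\{k\in\cJ\colon Q_k\cap B(0,CN^{1/2})\neq\emptyset\}.
	\]
	Let $S\subset\RR^d$ be measurable, $\eta,D>0$, $\eps\in(0,1]$, $\alpha\geq0$, and $\gamma\in(0,1)$.
	Suppose that for every $k\in\cJ_c$
	\begin{enumerate}[(a)]
		\item $Q_k$ is convex and open and lies in an axis-parallel hyperrectangle whose $d$ side lengths add up to at most
		$DN^{(1-\eps)/2}$;
		\item $\abs{\Psi_k(Q_k)}\geq\eta(\diam\Psi_k(Q_k))^d$ for some linear bijection $\Psi_k$ of $\RR^d$;
		\item $\abs{S\cap Q_k}\geq\gamma^{N^{\alpha/2}}\abs{Q_k}$.
	\end{enumerate}
	Then for all $f\in\cE_N$
	\[
		\norm{f}_{L^2(S)}^2\geq
		\frac{3}{\kappa}\Bigl(\frac{\eta\gamma}{24d\tau_d}\Bigr)^{7(800\euler\sqrt{d}D(D+1)+\log(4\kappa^{1/2}))
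		N^{1-(\eps-\alpha)/2}}\norm{f}^2.
	\]
\end{corollary}

Both statements are proved in Section~\ref{sec:proof}.

\begin{remark}
	Theorem~\ref{thm:gen} has no counterpart of condition~(b), and its exponent does not involve $\kappa$.
	Moreover, only the overlap of the $\omega_k$ is restricted, not that of the $Q_k$.
	For this reason, Theorem~\ref{thm:balls} will not require the Besicovitch covering theorem used in \cite{DSV}.
\end{remark}

\section{The local estimate}\label{sec:local}

For $f\in\cE_N$, $L>0$, and $m\in\NN_0$ we define the remainder
\[
	F_m(x)=\sum_{n>m}\frac{(2L)^n}{n!}\abs{\nabla^nf(x)},\quad x\in\RR^d.
\]

\begin{lemma}\label{lem:local}
	Let $f\in\cE_N$ be real-valued, let $Q$ be a non-empty convex open set with $\diam Q\leq L$, and let $\omega\subset Q$
	be measurable with $\abs{\omega}\geq\theta\abs{Q}>0$. Then for all $m\in\NN_0$ and $x\in Q$
	\[
		\abs{f(x)}\leq\Bigl(\frac{4\euler d}{\theta}\Bigr)^mM+F_m(x),
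		\quad\text{where}\quad
		M=\Bigl(\frac{2}{\abs{\omega}}\Bigr)^{1/2}\norm{f}_{L^2(\omega)}.
	\]
\end{lemma}

\begin{proof}
	We first find a segment starting at $x$ on a fair part of which $\abs{f}\leq M$.
	By Chebyshev's inequality, the set $E=\{y\in Q\colon\abs{f(y)}\leq M\}$ has measure at least $\abs{\omega}/2$.
	For $\sigma\in\Sph$ let $r(\sigma)\in(0,L]$ be the length of the segment in which the ray $x+[0,\infty)\sigma$
	meets $Q$, and put $T_\sigma=\{t\in(0,1)\colon x+tr(\sigma)\sigma\in E\}$.
	In polar coordinates around $x$,
	\[
		\int_{\Sph}r(\sigma)^d\int_{T_\sigma}t^{d-1}\dd t\dd\sigma
		=\abs{E}\geq\frac{\theta}{2}\abs{Q}
		=\frac{\theta}{2d}\int_{\Sph}r(\sigma)^d\dd\sigma.
	\]
	Since $t^{d-1}\leq1$, there is a direction $\sigma$ with $\abs{T_\sigma}\geq\theta/(2d)$.
	We set $v=r(\sigma)\sigma$ and $g(t)=f(x+tv)$, so that $\abs{g}\leq M$ on $T_\sigma$.

	Next we interpolate. With $\delta=\theta/(2d(m+1))$ we have
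	\[
		\frac1\delta\int_0^\delta\#\bigl(T_\sigma\cap(s+\delta\ZZ)\bigr)\dd s=\frac{\abs{T_\sigma}}{\delta}\geq m+1.
	\]
	Thus some coset $s+\delta\ZZ$ contains points $t_0<\dots<t_m$ of $T_\sigma$, and these satisfy
	$\abs{t_i-t_j}\geq\abs{i-j}\delta$.
	As $g$ is real-valued, Lagrange's formula gives a point $\xi\in[0,1]$ with
	\begin{equation}\label{eq:Lagrange}
		f(x)=g(0)=\sum_{j=0}^mg(t_j)\prod_{i\neq j}\frac{t_i}{t_i-t_j}
		+\frac{g^{(m+1)}(\xi)}{(m+1)!}\prod_{j=0}^m(-t_j).
	\end{equation}
	Since $0<t_i<1$, the modulus of the sum is at most
	\[
		\frac{M}{\delta^m}\sum_{j=0}^m\frac{1}{j!\,(m-j)!}
		=M\Bigl(\frac{4d}{\theta}\Bigr)^m\frac{(m+1)^m}{m!}
		\leq M\Bigl(\frac{4\euler d}{\theta}\Bigr)^m,
	\]
	where we used $(m+1)^m/m!=\prod_{j=1}^m(1+1/j)^j\leq\euler^m$.

	Finally, by \eqref{eq:EN} the function $g$ equals its Taylor series $\sum_na_nt^n$ on all of $\RR$.
	Here $a_n=(v\cdot\nabla)^nf(x)/n!$, so $\abs{a_n}\leq L^n\abs{\nabla^nf(x)}/n!$ by the Cauchy--Schwarz inequality.
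	The modulus of the last term in \eqref{eq:Lagrange} is therefore at most
	\[
		\sum_{n>m}\binom{n}{m+1}\abs{a_n}\leq\sum_{n>m}2^n\abs{a_n}\leq F_m(x).\qedhere
	\]
\end{proof}

\begin{remark}
	It matters that we interpolate at points where $f$ is small.
	If one applies a Remez inequality to a Taylor polynomial of $f$ instead, as in \cite{Yom}, the remainder is multiplied
	by the Remez constant. The degree $m$ would then have to depend on $\theta$.
\end{remark}

\section{Proof of Theorem~\ref{thm:gen} and Corollary~\ref{cor:DSV}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
	We may assume that $f$ is real-valued, since its real and imaginary parts lie in $\cE_N$ and the inequalities
	\eqref{eq:gen} for them can be added.

	Put $b=22L$ and $m=\lfloor b\sqrt{\lambda}+2b^2\rfloor$.
	Every integer $n>m$ satisfies $n^2\geq(b\sqrt\lambda+2b^2)n\geq b^2(\lambda+2n)$.
	Lemma~\ref{lem:energy}, $n!\geq(n/\euler)^n$, and $2\euler L/b<1/4$ thus give
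	\[
		\norm{F_m}
		\leq\sum_{n>m}\Bigl(\frac{2\euler L\sqrt{\lambda+2n}}{n}\Bigr)^n\norm{f}
		\leq\sum_{n\geq1}4^{-n}\norm{f}=\frac13\norm{f}.
	\]
	Let $u=\max\{\abs{f}-F_m,0\}$. Then $\abs{f}\leq u+F_m$, and Lemma~\ref{lem:energy} shows that
	\[
		\norm{u}_{L^2(B)}\geq\norm{f}_{L^2(B)}-\norm{F_m}
		\geq\Bigl(\frac{1}{\sqrt2}-\frac13\Bigr)\norm{f}\geq\frac13\norm{f}.
	\]
	On the other hand, Lemma~\ref{lem:local} bounds $u$ on each $Q_k$. Hence
	\begin{align*}
		\frac19\norm{f}^2\leq\sum_k\abs{Q_k}\sup_{Q_k}u^2
		&\leq\Bigl(\frac{4\euler d}{\theta}\Bigr)^{2m}\sum_k\frac{2\abs{Q_k}}{\abs{\omega_k}}\norm{f}_{L^2(\omega_k)}^2\\
		&\leq\frac{2\kappa}{\theta}\Bigl(\frac{4\euler d}{\theta}\Bigr)^{2m}\norm{f}_{L^2(S)}^2.
	\end{align*}
	This implies \eqref{eq:gen}, because $4\euler\leq11$, $\theta/18\geq3(\theta/(11d))^2$, and
	$2m\leq44L\sqrt\lambda+(44L)^2$.
\end{proof}

What remains is to check Hypothesis~(H) in each setting and to insert the parameters.
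We write $p=2+44L\sqrt\lambda+(44L)^2$ for the exponent in \eqref{eq:gen} and use $\lambda\leq3dN$ throughout.

\begin{proof}[Proof of Corollary~\ref{cor:DSV}]
	Since $\sqrt{2\lambda}\leq CN^{1/2}$, the sets $Q_k$ with $k\in\cJ_c$ cover $B$ up to a null set.
	By (a) and (c), Hypothesis~(H) holds with $\omega_k=S\cap Q_k$, $L=DN^{(1-\eps)/2}$, and
	$\theta=\gamma^{N^{\alpha/2}}$. We have
	\begin{align*}
		p&\leq\bigl(2+77\sqrt{d}D+1936D^2\bigr)N^{1-\eps/2}\\
		&\leq7\bigl(800\euler\sqrt{d}D(D+1)+\log(4\kappa^{1/2})\bigr)N^{1-\eps/2}.
	\end{align*}
	A bounded set lies in a closed ball whose radius is its diameter, so (b) forces $\eta\leq\tau_d$. Therefore
	\[
		1>\frac{\theta}{11d}\geq\Bigl(\frac{\gamma}{11d}\Bigr)^{N^{\alpha/2}}
		\geq\Bigl(\frac{\eta\gamma}{24d\tau_d}\Bigr)^{N^{\alpha/2}},
	\]
	and the claim follows from \eqref{eq:gen}.
\end{proof}

\section{Proof of Theorems~\ref{thm:cubes} and~\ref{thm:balls}}\label{sec:coverings}

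\subsection{Proof of Theorem~\ref{thm:cubes}}
We take those cubes $Q_k=\Lambda_\rho(k)$, $k\in(\rho\ZZ)^d$, that meet $B$, and $\omega_k=S\cap Q_k$.
Every $x\in Q_k$ satisfies $\abs{k_j}\leq2\abs{x_j}$ for all $j$, so these cubes have
$\abs{k}\leq2\sqrt{2\lambda}\leq5\sqrt{dN}$.
Hypothesis~(H) thus holds with
\[
	\kappa=1,\qquad L=\sqrt{d}\rho,\qquad\theta=\gamma^{6(dN)^{\beta/2}}.
\]
Since
\[
	p\leq44^2d(1+\rho)^2N^{1/2}
	\quad\text{and}\quad
	\frac{\theta}{11d}\geq\Bigl(\frac{\gamma}{11d}\Bigr)^{6(dN)^{\beta/2}},
\]
Theorem~\ref{thm:gen} gives the assertion with $K=6\cdot44^2$.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:balls}}
We use the familiar selection argument of Vitali.
By compactness, finitely many of the balls $B(y,\rho(y))$, $y\in\overline{B}$, cover $\overline{B}$.
We go through them in order of decreasing radius and keep a ball if it is disjoint from all those kept before.
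Call the kept balls $B(y_k,\rho(y_k))$.
Each discarded ball meets a kept one that is at least as large, so the balls $Q_k=B(y_k,3\rho(y_k))$ cover $B$.
The sets $\omega_k=S\cap B(y_k,\rho(y_k))$ are pairwise disjoint.

From $\abs{y_k}^2\leq6dN$ we obtain $\rho(y_k)\leq3R(dN)^{(1-\eps)/2}$ and $1+\abs{y_k}^\alpha\leq4(dN)^{\alpha/2}$.
Hypothesis~(H) thus holds with
\[
	\kappa=1,\qquad L=18R(dN)^{(1-\eps)/2},\qquad\theta=3^{-d}\gamma^{4(dN)^{\alpha/2}}.
\]
Since
\[
	p\leq792^2(1+R)^2(dN)^{1-\eps/2}
	\quad\text{and}\quad
	\frac{\theta}{11d}\geq\Bigl(\frac{\gamma}{33^d}\Bigr)^{4(dN)^{\alpha/2}},
\]
Theorem~\ref{thm:gen} gives the assertion with $K=4\cdot792^2$.\hfill\qedsymbol

\end{document}
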